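\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\baire}{\omega^\omega}
\newcommand{\bairefin}{\omega^{<\omega}}
\newcommand{\cantor}{2^\omega}
\newcommand{\cantorfin}{2^{<\omega}}
\newcommand{\force}{\Vdash}
\newcommand{\restric}{{\upharpoonright}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Coll}{\mathbf{Coll}(\omega,{<}\kappa)}
\newcommand{\On}{\mathrm{On}}
\newcommand{\all}[1]{\textbf{all}(\textsc{#1})}

\title{Separating regularity properties of the reals\\ with one generic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laguzzi's theorem that, relative to an inaccessible cardinal, there is a model of ZF+DC in which all sets of reals are Silver measurable, not all are Miller measurable, not all are Lebesgue measurable, and $\omega_1$ is inaccessible by reals. In place of an iteration of amalgamations, we follow the L\'evy collapse by one $\sigma$-closed forcing, which adds a Luzin set for the compact null subsets of the Baire space.
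\end{abstract}

\section{Introduction}

In Solovay's model \cite{So70} the usual regularity properties all hold for every set of reals. Shelah \cite{Sh84,Sh85} showed that, as statements about all sets, neither of Lebesgue measurability and the Baire property implies the other. The same question arises for the properties attached to tree forcings.

\begin{definition}
A set $X\subseteq\cantor$ is \emph{Silver measurable} if every Silver tree has a Silver subtree $T$ with $[T]\subseteq X$ or $[T]\cap X=\emptyset$. \emph{Miller measurability} of a set $X\subseteq\baire$ is defined in the same way from Miller trees. We write $\all{Silver}$ for the statement that all sets are Silver measurable, and likewise for the other properties.
\end{definition}

By results of Brendle and L\"owe \cite{BL99} and of Brendle, Halbeisen and L\"owe \cite{BHL05}, if all $\mathbf{\Sigma}^1_2$ sets are Silver measurable, then they are all Miller measurable. Laguzzi proved that the corresponding implication for arbitrary sets fails.

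\begin{theorem}[Laguzzi, \cite{La14}]\label{main}
Let $N$ be a model of ZFC with an inaccessible cardinal. Then some forcing extension of $N$ has an inner model of ZF+DC satisfying
\[
\all{Silver}\wedge\neg\all{Miller}\wedge\neg\all{Lebesgue}\wedge\forall x\in\baire\,(\omega_1^{L[x]}<\omega_1).
\]
\end{theorem}

The only earlier proof we know is the one in \cite{La14}. It builds a Boolean algebra by a recursion of inaccessible length, in which Shelah's amalgamation (see \cite{JR93}) alternates with collapses, Miller forcing, random forcing and an amoeba for Silver forcing. Two sets of names are closed under the resulting automorphisms, and two preservation arguments along the recursion show that they yield irregular sets.

The proof below uses none of this apart from the collapse. With countable approximations we add a set $Y\subseteq\baire$ which has countable intersection with every compact null set. Its irregularity is a density argument. Silver measurability in $L(\baire,Y)$ follows from two observations. First, a statement about $Y$ and a real $x$ can be decided without putting any new point into $Y$, just by barring new points from a $\sigma$-compact null set that depends on $x$. Second, when $x$ ranges over the branches of a suitable Silver tree, a single $\sigma$-compact null set covers all of these. Beyond basic forcing and measure theory, we rely only on the textbook properties of the L\'evy collapse listed in fact \ref{levy}.

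The tools have precedents. The poset is the classical construction of a Luzin set turned into a forcing. The first observation is an instance of the method of \emph{balanced} conditions of Larson and Zapletal (\cite{LZ20}; see also \cite[section 2]{Za26}). As we recall, Luzin-type posets are among the examples in \cite{LZ20}, and we claim no novelty for the poset or for its balance. The second observation combines the construction of a Silver tree inside a comeager set with the counting behind the Sacks property. Both of these occur in \cite{La14}, as does an analogue for slaloms of lemma \ref{product}. Our contribution is the choice of the ideal and the way in which the two observations give theorem \ref{main}.

Section \ref{prelim} fixes notation and states the facts we quote. Section \ref{tools} introduces the poset and proves the two observations. The theorem is derived in section \ref{model}, and section \ref{remarks} contains some comments.

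\section{Preliminaries}\label{prelim}

A tree is a subset of $\cantorfin$ or $\bairefin$ closed under initial segments, and $[T]$ is the set of infinite branches of $T$. We write $s\unlhd t$ if $s$ is an initial segment of $t$, and we denote concatenation by juxtaposition. A \emph{Silver tree} consists of all $t\in\cantorfin$ which agree with a given partial function from $\omega$ to $2$ with coinfinite domain. The numbers outside this domain are its \emph{free coordinates}. A \emph{Miller tree} is a nonempty tree $T\subseteq\bairefin$ in which every node extends to a node with infinitely many immediate successors. Cohen forcing $\CC$ is $\cantorfin$ ordered by extension.

\paragraph{Small sets.}
The map $y\mapsto 0^{y(0)}1\,0^{y(1)}1\cdots$ identifies $\baire$ with a co-countable subset of $\cantor$. Lebesgue measure thereby becomes the product measure $\mu$ on $\baire$ in which each digit $j$ has weight $2^{-j-1}$. For $e\subseteq\omega^m$ let $O_e$ be the clopen set $\{y\in\baire:y\restric m\in e\}$.

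\begin{definition}
A tree $U\subseteq\bairefin$ is \emph{thin} if all its levels $U\cap\omega^m$ are finite and $\lim_m\mu(O_{U\cap\omega^m})=0$. A set $F\subseteq\baire$ is \emph{small} if $F=\bigcup_{n}[U_n]$ for some sequence of thin trees $U_n$.
\end{definition}

Thinness is absolute between transitive models and passes to subtrees. The sets $[U]$ with $U$ thin are exactly the compact null sets. In particular, countable sets are small.

\begin{fact}\label{small}
\begin{enumerate}
\item[(i)] If $T$ is a Miller tree, then no small set contains $[T]$.
\item[(ii)] Every uncountable closed $C\subseteq\baire$ has an uncountable small subset.
\end{enumerate}
\end{fact}

\begin{proof}
(i) Let $U_n$, $n\in\omega$, be thin. Since $U_n$ has finite levels, each node of $T$ has a proper extension in $T\setminus U_n$. Taking such extensions for $n=0,1,\dots$ in turn gives a branch of $T$ outside $\bigcup_n[U_n]$.

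(ii) The set $C$ contains a copy of $\cantor\cong\cantor\times\cantor$, and hence uncountably many disjoint copies of $\cantor$. One of them is null.
\end{proof}

\paragraph{The L\'evy collapse.}
From now on, $N$ is a model of ZFC, $\kappa$ is inaccessible in $N$, and $G$ is $\Coll$-generic over $N$. By an \emph{intermediate model} we mean a model $N[g]$, where $g\in N[G]$ is generic over $N$ for a poset of size $<\kappa$. If $M$ is intermediate and $g\in N[G]$ is generic over $M$ for a poset of size $<\kappa$, then $M[g]$ is intermediate too.

\begin{fact}[Solovay, \cite{So70}; see {\cite[chapter 26]{Je03}}]\label{levy}
\begin{enumerate}
\item[(i)] $\kappa=\omega_1^{N[G]}$, and $\kappa$ is inaccessible in every intermediate model $M$. Hence, for a poset in $M$ of size $<\kappa$, its subsets in $M$ form a countable family in $N[G]$, and $N[G]$ contains a filter on it which is generic over $M$.
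\item[(ii)] If $M$ is intermediate, then every $r\in\On^\omega\cap N[G]$ lies in some $M[g]$, where $g\in N[G]$ is generic over $M$ for a poset of size $<\kappa$.
\item[(iii)] For every formula $\psi$ there is a formula $\psi^*$ such that, for all intermediate $M$ and all $z\in M$,
\[
N[G]\models\psi(z)\iff M\models\psi^*(z).
\]
\end{enumerate}
\end{fact}

In (iii), $\psi^*(z)$ says that $\Coll$ forces $\psi(\check z)$. This works because the collapse is homogeneous and $N[G]$ is a $\Coll$-extension of $M$.

\section{The Luzin poset and pure decision}\label{tools}

In this section we work in $N[G]$. In particular, the branches of a tree are always computed there.

\begin{definition}
The poset $\PP$ consists of the pairs $(a,F)$ such that $F$ is small and $a$ is a countable subset of $F$, ordered by
\[
(a',F')\le(a,F)\iff F'\supseteq F\ \text{ and }\ a'\cap F=a.
\]
We let $\dot Y$ be the canonical name for the union of the first coordinates of the conditions in the generic filter.
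\end{definition}

Thus $(a,F)$ forces $\dot Y\cap F=a$. The poset is $\sigma$-closed, since the coordinatewise union of a decreasing sequence is a lower bound. Taking unions also shows that
\begin{equation}\label{compatible}
\text{if $a_0\cap F_1=a_1\cap F_0$, then $(a_0,F_0)$ and $(a_1,F_1)$ are compatible.}
\end{equation}
In particular, conditions with the same first coordinate are compatible. Note that $\PP$ and $\dot Y$ are definable without parameters.

A \emph{code} for $(a,F)$ is a real which lists the elements of $a$ and a sequence of thin trees $U_n$ with $F=\bigcup_n[U_n]$. For an intermediate model $M$, put
\[
F_M=\bigcup\{[U]:U\in M\text{ is a thin tree}\}.
\]
This set is small by fact \ref{levy}(i), and it contains $\baire\cap M$. If $(a,F)$ has a code in $M$, then $a\in M$ and $F\subseteq F_M$, so that $(a,F_M)\le(a,F)$.

\paragraph{Pure decision.}
We show that $(a,F_M)$ settles every question about $\dot Y$ with parameters in $M$.

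\begin{lemma}\label{product}
Let $M$ be intermediate, let $\QQ_0,\QQ_1\in M$ be posets of size $<\kappa$, and let $g_0\times g_1$ be $\QQ_0\times\QQ_1$-generic over $M$. Then $M[g_0]\cap F_{M[g_1]}\subseteq F_M$.
\end{lemma}

\begin{proof}
Suppose that $y\in M[g_0]$ is a branch of a thin tree $U\in M[g_1]$. Take a $\QQ_0$-name $\dot y$ for $y$, a $\QQ_1$-name $\dot U$ for $U$, and $(s_0,s_1)\in g_0\times g_1$ forcing $\dot y\in[\dot U]$. In $M$, define the tree
\[
R=\{u\in\bairefin:\exists s\le s_0\ (s\force u\unlhd\dot y)\}.
\]
Clearly $y\in[R]$. Let $u\in R$, as witnessed by $s$. If some $s'\le s_1$ forced $u\notin\dot U$, then $(s,s')$ would force $\dot y\notin[\dot U]$. Hence $s_1\force u\in\dot U$. So $R\subseteq U$, which shows that $R$ is thin and $y\in F_M$.
\end{proof}

\begin{lemma}\label{decision}
Let $M$ be intermediate and let $a,z\in M$ with $a\subseteq\baire$. For every formula $\Phi$, the condition $(a,F_M)$ decides $\Phi(z,\dot Y)$.
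\end{lemma}

\begin{proof}
Write $\Phi_0$ for $\Phi$ and $\Phi_1$ for $\neg\Phi$. For $i<2$, let $\psi_i(c)$ be the statement
\[
\text{``$c$ codes an extension of $(a,F_M)$ which forces $\Phi_i(z,\dot Y)$''.}
\]
Its parameters are $a$, $z$ and the set of thin trees of $M$, all of which belong to $M$.

Suppose that the lemma fails, so that each $\psi_i$ holds of some real. By fact \ref{levy}(ii) and (iii), there are posets $\QQ_i\in M$ of size $<\kappa$ such that some condition of $\QQ_i$ forces $\exists c\,\psi_i^*(c)$ over $M$. By fact \ref{levy}(i), there is $g_0\times g_1\in N[G]$ which is $\QQ_0\times\QQ_1$-generic over $M$ and contains this pair of conditions. By fact \ref{levy}(iii) again, $M[g_i]$ contains a code for a condition $(a_i,F_i)\le(a,F_M)$ which forces $\Phi_i(z,\dot Y)$.

Now $a_0\subseteq M[g_0]$ and $F_M\subseteq F_1\subseteq F_{M[g_1]}$, so lemma \ref{product} gives
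\[
a_0\cap F_1=a_0\cap F_M=a.
\]
Symmetrically, $a_1\cap F_0=a$. By (\ref{compatible}) the two conditions are compatible, although they force contradictory statements.
\end{proof}

\paragraph{Covering along a Silver tree.}
Lemma \ref{decision} will be applied to continuum many models $M[x]$ at once. The next lemma makes this possible.

\begin{lemma}\label{covering}
Let $M$ be intermediate and $w\in\cantorfin$. There are a Silver tree $T$ and a small set $F^*$ such that every $x\in[T]$ extends $w$, is Cohen over $M$, and satisfies $F_{M[x]}\subseteq F^*$.
\end{lemma}

\begin{proof}
Using fact \ref{levy}(i), list as $D_k$, $k\in\omega$, the open dense subsets of $\CC$ in $M$. List as $\dot U_n$, $n\in\omega$, the nice $\CC$-names in $M$ for subsets of $\bairefin$ which the trivial condition forces to be thin trees. If $x$ is Cohen over $M$, then every thin tree in $M[x]$ is of the form $\dot U_n^x$.

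Let $E_k$ be the set of all $t\in D_k$ such that for every $n\le k$ there are $m\ge k$ and a finite $e\subseteq\omega^m$ with
\begin{equation}\label{level}
\mu(O_e)\le4^{-k}\qquad\text{and}\qquad t\force\dot U_n\cap\omega^m=e.
\end{equation}
Each $E_k$ is open dense, because the $\dot U_n$ are forced to be thin. Recursively choose $w_0,w_1,\ldots\in\cantorfin$, with $w\unlhd w_0$, so that for every $k$ and every $\sigma\in2^k$
\[
t_\sigma:=w_0\,\sigma(0)\,w_1\,\sigma(1)\cdots\sigma(k-1)\,w_k\in E_k.
\]
To find $w_k$, go through the finitely many $\sigma\in2^k$, each time lengthening the current candidate until $t_\sigma\in E_k$. As $E_k$ is open, later steps do not spoil earlier ones. Let $T$ be the Silver tree whose branches are the reals $w_0\,i_0\,w_1\,i_1\cdots$ with $i_0,i_1,\ldots\in2$. All of them extend $w$ and are Cohen over $M$.

For $\sigma\in2^k$ and $n\le k$, fix a set $e(\sigma,n)$ as in (\ref{level}) for $t=t_\sigma$. Consider the closed sets
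\[
K_n=\bigcap_{k\ge n}\ \bigcup_{\sigma\in2^k}O_{e(\sigma,n)}.
\]
For every $k\ge n$, the set $\{y\restric k:y\in K_n\}$ is finite and $\mu(K_n)\le2^k\cdot4^{-k}$. So $K_n$ is compact and null, and $F^*=\bigcup_nK_n$ is small.

Finally, let $x\in[T]$ and $k\ge n$. There is $\sigma\in2^k$ with $t_\sigma\unlhd x$, and then $[\dot U_n^x]\subseteq O_{e(\sigma,n)}$ by (\ref{level}). Hence $[\dot U_n^x]\subseteq K_n$ for all $n$, and so $F_{M[x]}\subseteq F^*$.
\end{proof}

\section{The separating model}\label{model}

Let $H$ be $\PP$-generic over $N[G]$ and let $Y=\dot Y^H$. Since $\PP$ is $\sigma$-closed, $N[G]$ and $N[G][H]$ have the same reals and the same countable sequences of ordinals. We treat the irregularity of $Y$ first, and then Silver measurability.

\begin{lemma}\label{irregular}
In $N[G][H]$, the set $Y$ is neither Miller measurable nor Lebesgue measurable.
\end{lemma}

\begin{proof}
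Let $C\subseteq\baire$ be a closed set which is not contained in any small set. We claim that $C$ meets both $Y$ and its complement. By fact \ref{small}(ii), $C$ has an uncountable small subset $K$. Given $(a,F)\in\PP$, pick $y\in C\setminus F$. Then
\[
(a\cup\{y\},\ F\cup K\cup\{y\})\le(a,F).
\]
This condition forces $y$ into $\dot Y$, and it forces the nonempty set $K\setminus(a\cup\{y\})$ to be disjoint from $\dot Y$. The claim follows by genericity.

By fact \ref{small}(i), the claim applies to $[T]$ for every Miller tree $T$, so $Y$ is not Miller measurable. It also applies to every closed set of positive measure. So $Y$ and its complement both have inner measure zero, and $Y$ is not Lebesgue measurable.
\end{proof}

\begin{lemma}\label{silver}
In $N[G][H]$, every $X\subseteq\cantor$ which is definable from $Y$ and a countable sequence of ordinals is Silver measurable.
\end{lemma}

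\begin{proof}
As usual (compare \cite[lemma 2.1]{BL99}), it suffices to find, for every such $X$, one Silver tree $T$ with $[T]\subseteq X$ or $[T]\cap X=\emptyset$. Indeed, given a Silver tree $S$, let $h:\cantor\to[S]$ write the digits of its argument, in order, on the free coordinates of $S$. Then $h^{-1}[X]$ is definable in the same sense, and if $T$ works for $h^{-1}[X]$, then $h$ maps $[T]$ onto the set of branches of a Silver subtree of $S$ which works for $X$.

So let $X=\{x\in\cantor:\Phi(x,r,Y)\}$ with $r\in\On^\omega$. Work in $N[G]$, and let $(a,F)\in\PP$ be arbitrary. Choose an intermediate model $M$ containing $r$ and a code for $(a,F)$. Let $\psi(x)$ be the following statement, with parameters $a,r\in M$:
\[
\text{``some condition with first coordinate $a$ forces $\Phi(x,r,\dot Y)$''.}
\]
Pick $w\in\CC$ which decides $\psi^*(\dot x)$ over $M$, where $\dot x$ names the Cohen real. Take $T$ and $F^*$ from lemma \ref{covering}, and put $q=(a,F^*)$.

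For every $x\in[T]$, the model $M[x]$ is intermediate and
\[
q\le(a,F_{M[x]})\le(a,F).
\]
By lemma \ref{decision} applied to $M[x]$, the condition $q$ decides $\Phi(x,r,\dot Y)$. Since conditions with the same first coordinate are compatible, we obtain
\[
q\force_\PP\Phi(x,r,\dot Y)\iff\psi(x)\iff M[x]\models\psi^*(x)\iff w\force^M_\CC\psi^*(\dot x).
\]
The last statement does not depend on $x$. So $q$ either forces $\Phi(x,r,\dot Y)$ for all $x\in[T]$, or forces $\neg\Phi(x,r,\dot Y)$ for all $x\in[T]$.

As $(a,F)$ was arbitrary, $H$ contains a condition with this property for some Silver tree $T$. Since $\PP$ adds no branches to $T$, we have $[T]\subseteq X$ or $[T]\cap X=\emptyset$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $W=L(\baire,Y)$, computed in $N[G][H]$. As for any set of reals $Y$ in a model of ZFC, $W$ satisfies ZF+DC, and each of its elements is definable in $N[G][H]$ from $Y$, a real and finitely many ordinals. Moreover $W$ has the same reals, and hence the same trees and Borel codes, as $N[G][H]$. So $W\models\all{Silver}$ by lemma \ref{silver}, and in $W$ the set $Y$ is neither Miller nor Lebesgue measurable by lemma \ref{irregular}. Finally, every real $x\in W$ lies in an intermediate model $M$, and therefore
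\[
\omega_1^{L[x]}\le\omega_1^M<\kappa=\omega_1^W.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{remarks}

\begin{itemize}
\item[(R1)] By lemma \ref{silver}, one may equally take for $W$ the class of sets hereditarily definable in $N[G][H]$ from $Y$ and countable sequences of ordinals. This corresponds to the variant mentioned in \cite{La14}. The inaccessible cannot be omitted, since under DC the last clause of theorem \ref{main} makes $\omega_1$ inaccessible in $L$.

\item[(R2)] In $W$ there is not even an injective $\omega_1$-sequence of reals. This is a general feature of balanced extensions \cite{LZ20,Za26}, and here it is quickly checked. Let $f:\kappa\to\cantor$ be definable from $Y$ and $r\in\On^\omega$. By density, $H$ contains a condition $(a,F_M)$ with $a,r\in M$. By lemma \ref{decision}, this condition decides every value $f(\alpha)(n)$. Fact \ref{levy}(iii) then gives $f\in M$, so $f$ has countable range.

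\item[(R3)] Laguzzi \cite{La14} also asks for a projective version of theorem \ref{main}, and for a model of $\all{Baire}\wedge\neg\all{Lebesgue}$ with $\omega_1$ inaccessible by reals. The model $W$ answers neither question. Its projective sets are those of Solovay's model. Also, $Y$ lacks the Baire property, since every nonmeager set with that property contains all branches of some Miller tree.
\end{itemize}

\end{document}
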